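\documentclass{amsart}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the noncommutative Plotkin--Rudin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de la Salle's theorem on complete isometries
between subspaces of noncommutative $L_p$-spaces.

The theorem says that, for $p\in(0,\infty)\setminus 2\N$, a linear map
which is defined on a subspace of a tracial von Neumann algebra and
preserves $\|1+X\|_p$ for all matrices $X$ is the restriction of a trace
preserving $*$-isomorphism. The proof rests on counting the compositions
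of an integer and on the injectivity of the Fourier transform.
\end{abstract}
\maketitle

\section*{Introduction}

When $p$ is not an even integer, an isometry defined on a subspace of an
$L_p$-space preserves much more than the norm. Early results of this kind
appear in Forelli's work on $H^p$ \cite{Fo}. The general statement was
found by Plotkin \cite{Pl} and Rudin \cite{Ru}, another proof was given by
Hardin \cite{Ha}, and the subject is surveyed in \cite{KK}.

For maps defined on an entire noncommutative $L_p$-space, Yeadon \cite{Ye}
described the isometries in the tracial case, and Junge, Ruan and Sherman
\cite{JRS} described the $2$-isometries in general. Maps defined only on a
subspace were studied by de la Salle \cite{dlS}. Our purpose is to give a
simpler proof of his main theorem.

Its commutative model, which we will not use, is the following.

\begin{thm}[Plotkin, Rudin]
Let $p\in(0,\infty)\setminus2\N$, and let $(f_1,\dots,f_n)$ and
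$(g_1,\dots,g_n)$ be random vectors in $\C^n$ with finite moments of order
$p$. If
\[
\Big\|1+\sum_j z_jf_j\Big\|_p=\Big\|1+\sum_j z_jg_j\Big\|_p
\qquad\text{for every }z\in\C^n,
\]
then the two vectors have the same law.
\end{thm}

Some notation is needed for the noncommutative statement. Throughout,
$(\MM,\tau)$ and $(\NN,\widetilde\tau)$ are von Neumann algebras with
faithful normal tracial states. To a closed densely defined operator $x$
affiliated with $\MM$ we attach the \emph{distribution of $|x|$}, which is
the probability measure $\mu_x$ on $[0,\infty)$ obtained by applying $\tau$
to the spectral measure of $|x|$. For $0<p<\infty$, the space
$L_p(\MM,\tau)$ consists of those $x$ for which
\[
\|x\|_p^p=\tau(|x|^p)=\int s^p\,d\mu_x(s)
\]
is finite (see \cite{PX}). Because $\tau$ is faithful, $x$ lies in $\MM$
exactly when $\mu_x$ has bounded support.

We write $e_{i,j}$ for the matrix units of $M_n$ and $\tr_n$ for its
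normalized trace. On $M_n(\MM)=M_n\otimes\MM$, the $p$-norms are computed
with $\tau^{(n)}=\tr_n\otimes\tau$. Finally, $VN(E)$ is the smallest von
Neumann subalgebra containing a set $E$ and the unit.

\bigskip

Here is the result to be proved, \cite[Theorem 0.3]{dlS}.

\begin{thm}[de la Salle]\label{thm=main}
Let $p\in(0,\infty)\setminus2\N$, let $E$ be a linear subspace of $\MM$,
and let $u:E\to L_p(\NN,\widetilde\tau)$ be a linear map such that
\begin{equation}\label{eq=hyp}
\|1+X\|_p=\|1+(\id\otimes u)(X)\|_p
\qquad\text{for every }n\geq1\text{ and }X\in M_n(E).
\end{equation}
Then $u(E)\subset\NN$, and there is a unique $*$-isomorphism
$\pi:VN(E)\to VN(u(E))$ extending $u$. It satisfies
$\widetilde\tau\circ\pi=\tau$.

Consequently $u(xy)=u(x)u(y)$ whenever $x,y,xy\in E$, and $u(x^*)=u(x)^*$
whenever $x,x^*\in E$.
\end{thm}

Note that $E$ need not be unital or self-adjoint, that $p<1$ is allowed,
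and that the boundedness of the operators $u(x)$ is part of the conclusion.

As in \cite{dlS}, two things have to be shown: that the $p$-norms determine
the $*$-moments of bounded operators, and that each $u(x)$ is bounded. We
test \eqref{eq=hyp} on the matrices used there, namely cyclic arrangements
of matrix units for the first point and $e_{1,2}\otimes x$ for the second.
(A related linearization, for self-adjoint operators, is due to Collins and
Dykema \cite{CD}.) The simplification lies in the analysis of these
matrices.

For the first point, de la Salle shows that each $*$-moment occurs in a
Taylor coefficient of a $p$-norm, multiplied by a constant. He obtains the
constant as a sum of products of binomial coefficients, and then locates
the zeros of this sum \cite[Lemmas 2.1, 2.2 and 3.2]{dlS}. We use instead
the fact that a Taylor coefficient is a polynomial in $p$, so that it can
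be computed at the \emph{even} integers, the very exponents that the
theorem excludes. There it counts compositions of an integer, and the
answer comes out as a product of linear factors.

The second point is the longer one in \cite{dlS}, where it takes up Section
2.4. The argument there goes through an identity for operators of square
zero, a differential equation for an auxiliary function, the value of its
Taylor coefficients and the sign of all its Taylor remainders, and ends
with an induction on $n$ showing that $\|u(x)\|_{2n}=\|x\|_{2n}$. None of
these steps is needed here. The polar decomposition turns the hypothesis
into a convolution equation on the multiplicative group $(0,\infty)$. We
solve it by combining dilates of the kernel and taking Fourier transforms,
a device borrowed from the commutative theory \cite{Ru,Ha}. All we need to
know about the kernel is that it is even and analytic and grows like $s^p$.
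The conclusion is also stronger: $|x|$ and $|u(x)|$ have the same
distribution, and this step does not require $x$ to be bounded.

Sections \ref{sec=moments} and \ref{sec=bounded} treat these two points and
are independent of each other. Section \ref{sec=proof} combines them. No
result of \cite{dlS} is assumed; we only use textbook facts on von Neumann
algebras \cite{Ta} and the injectivity of the Fourier transform on finite
measures on $\R$.

\section{Moments as Taylor coefficients of the $p$-norms}
\label{sec=moments}

Fix $x_1,\dots,x_n\in\MM$ and
$\varepsilon_1,\dots,\varepsilon_n\in\{1,*\}$, the indices being read
modulo $n$. The number of indices $j$ with
$\varepsilon_j\neq\varepsilon_{j+1}$ is even, and we call it $2\alpha$.
In $M_n(\MM)$, put
\[
W_j=e_{j,j+1}\otimes x_j^{\varepsilon_j},\qquad
A=\sum_{\varepsilon_j=1}W_j,\qquad B=\sum_{\varepsilon_j=*}W_j,
\]
and, for $z\in\C$,
\begin{equation}\label{eq=Sz}
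S_z=1+zA+\bar zB^*
=1+\sum_{\varepsilon_j=1}z\,e_{j,j+1}\otimes x_j
+\sum_{\varepsilon_j=*}\bar z\,e_{j+1,j}\otimes x_j .
\end{equation}
Observe that the entries of $S_z-1$ lie in the linear span of
$x_1,\dots,x_n$.

\begin{lemma}\label{thm=moments}
Let $0<p<\infty$ and $q=p/2$. Near $z=0$, the function $\|S_z\|_p^p$ is the
sum of an absolutely convergent power series in $z$ and $\bar z$, in which
the coefficient of $z^n\bar z^0$ is
\begin{equation}\label{eq=coeff}
\frac qn\binom{q+\alpha-1}{n-1}\,
\tau(x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n}).
\end{equation}
\end{lemma}

\begin{proof}
The operator $S_z^*S_z-1$ is a polynomial in $z,\bar z$ without constant
term. For small $z$ the norms of its monomials add up to less than $1$, so
that
\[
\|S_z\|_p^p=\sum_{k\geq0}\binom qk\,\tau^{(n)}\big((S_z^*S_z-1)^k\big),
\]
and the series still converges absolutely after the powers are expanded.
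Only the terms with $k\leq n$ contribute to the coefficient of $z^n$, which
is therefore a polynomial in $q$. So is \eqref{eq=coeff}. Hence \emph{we
may assume that $q$ is a positive integer}.

Now $\|S_z\|_p^p=\tau^{(n)}((S_z^*S_z)^q)$, and $S_z^*=1+zB+\bar zA^*$.
After discarding the terms that contain $\bar z$, we are looking for the
coefficient of $z^n$ in the trace of the product of $2q$ factors
\[
(1+zB)(1+zA)\cdots(1+zB)(1+zA).
\]
A term of degree $n$ is obtained by selecting $n$ of the factors and one
$W_j$ in each of them. The trace of $W_{j_1}\cdots W_{j_n}$ is
$\frac1n\tau(x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n})$ if
$(j_1,\dots,j_n)$ is a cyclic shift of $(1,\dots,n)$, and is $0$ otherwise.
So picture the factors as $2q$ sites on a circle, marked alternately $B$
and $A$. We must count the ways to place $W_1,\dots,W_n$ at distinct sites,
in this cyclic order, with $W_j$ at a site $A$ if $\varepsilon_j=1$ and at
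a site $B$ if $\varepsilon_j=*$.

There are $q$ sites available for $W_1$. The placement is then specified by
the numbers $d_j\geq1$ of steps from $W_j$ forward to $W_{j+1}$, for
$1\leq j\leq n$. The only constraints are that $\sum_jd_j=2q$ and that
$d_j$ is odd exactly when $\varepsilon_j\neq\varepsilon_{j+1}$. Adding $1$
to the $2\alpha$ odd $d_j$ and then halving all the $d_j$ gives a bijection
onto the $n$-tuples of positive integers with sum $q+\alpha$. There are
$\binom{q+\alpha-1}{n-1}$ such tuples, whence \eqref{eq=coeff}.
\end{proof}

\begin{rem}
The constant in \cite[Lemma 2.2]{dlS} is
$\sum_k(n-k)\binom q{n-k}\binom\alpha k$. By Vandermonde's identity it
equals $q\binom{q+\alpha-1}{n-1}$, in agreement with the zeros found in the
proof of \cite[Lemma 3.2]{dlS}. The extra factor $1/n$ in \eqref{eq=coeff}
comes from the normalization of the matrices.
\end{rem}

\section{Distribution of the modulus of an unbounded operator}
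\label{sec=bounded}

The boundedness of $u(x)$ will come from the next statement.

\begin{thm}\label{thm=modulus}
Let $p\in(0,\infty)\setminus2\N$, $x\in L_p(\MM,\tau)$ and
$y\in L_p(\NN,\widetilde\tau)$. Suppose that, for $2\times2$ matrices,
\[
\|1+te_{1,2}\otimes x\|_p=\|1+te_{1,2}\otimes y\|_p
\qquad\text{for every }t>0 .
\]
Then $\mu_x=\mu_y$.
\end{thm}

We start with a real number $s$ in place of $tx$. The singular values of
$1+se_{1,2}\in M_2$ have product $1$ and their squares have sum $2+s^2$, so
they are $(\sqrt{s^2+4}\pm s)/2$. Thus
\begin{equation}\label{eq=phi}
\varphi(s):=\tr_2\big(|1+se_{1,2}|^p\big)
=\frac12\Big(\frac{\sqrt{s^2+4}+s}2\Big)^p
+\frac12\Big(\frac{\sqrt{s^2+4}-s}2\Big)^p .
\end{equation}
The operator case is an average of the scalar one.

\begin{lemma}\label{thm=polar}
For $x\in L_p(\MM,\tau)$ and $t>0$,
\[
\|1+te_{1,2}\otimes x\|_p^p=\int\varphi(ts)\,d\mu_x(s).
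\]
\end{lemma}

\begin{proof}
In a finite von Neumann algebra every partial isometry extends to a
unitary, so $x=v|x|$ with $v\in\MM$ unitary. Since
\[
\begin{pmatrix}1&tx\\0&1\end{pmatrix}
=\begin{pmatrix}v&0\\0&1\end{pmatrix}
\begin{pmatrix}1&t|x|\\0&1\end{pmatrix}
\begin{pmatrix}v^*&0\\0&1\end{pmatrix},
\]
we may replace $x$ by $|x|$. The spectral theorem identifies the von
Neumann algebra generated by $|x|$, together with its trace, with
$L_\infty(\mu_x)$. The middle matrix then becomes the $M_2$-valued function
$s\mapsto1+tse_{1,2}$, and the formula follows.
\end{proof}

Next we remove the terms of $\varphi$ that prevent $s^{-p}\varphi(s)$ from
decaying at $0$ and at $\infty$. The assumption on $p$ ensures that
something is left.

\begin{lemma}\label{thm=kernel}
If $p\in(0,\infty)\setminus2\N$, there are $\delta>0$ and a finite linear
combination $h(s)=\sum_jc_j\varphi(2^js)$, not identically zero on
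$(0,\infty)$, such that
\[
h(s)=O(s^{p+\delta})\quad(s\to0^+),\qquad
h(s)=O(s^{p-\delta})\quad(s\to+\infty).
\]
\end{lemma}

\begin{proof}
Let $m$ be the smallest integer strictly greater than $p$, and let
$\delta=\min(p,m-p)\in(0,1]$. By \eqref{eq=phi}, $\varphi$ is even and real
analytic on $\R$, and
\begin{equation}\label{eq=growth}
\varphi(s)=\tfrac12s^p+O(s^{p-1})+O(1)=\tfrac12s^p+O(s^{p-\delta})
\qquad(s\to+\infty).
\end{equation}
As $p\notin2\N$, no even polynomial satisfies \eqref{eq=growth}. By
analyticity, the Taylor series $\sum_k\lambda_ks^k$ of $\varphi$ at $0$
therefore has infinitely many nonzero terms.

Define the $c_j$ by
\[
P(T)=\sum_jc_jT^j=(T-2^p)\prod_{k=0}^{m-1}(T-2^k).
\]
The operation $f\mapsto\sum_jc_jf(2^j\,\cdot)$ multiplies each power
$s^\beta$ by $P(2^\beta)$. Since $P(2^p)=0$, the estimate at infinity
follows from \eqref{eq=growth}. Near $0$ we have
$h(s)=\sum_kP(2^k)\lambda_ks^k$, and $P(2^k)$ vanishes exactly when $k<m$.
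Hence $h(s)=O(s^m)$, and $h$ is not identically zero on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=modulus}]
Take $h$ as in Lemma \ref{thm=kernel}; note that $h(0)=0$. By Lemma
\ref{thm=polar} and the hypothesis at the points $2^jt$,
\begin{equation}\label{eq=convolution}
\int_{(0,\infty)}h(ts)\,d\mu_x(s)=\int_{(0,\infty)}h(ts)\,d\mu_y(s)
\qquad(t>0).
\end{equation}
The continuous function $g(r)=e^{-pr}h(e^r)$ is nonzero and decays
exponentially as $r\to\pm\infty$. Its Fourier transform
\[
\widehat g(\xi)=\int_0^\infty h(t)\,t^{-p-i\xi}\,\frac{dt}t
\]
is thus analytic on $\R$ and not identically zero, so its zeros are
isolated.

Integrate \eqref{eq=convolution} against $t^{-p-i\xi}\,dt/t$. Fubini's
theorem applies, because the double integrals of the absolute values are
$\|g\|_1\|x\|_p^p$ and $\|g\|_1\|y\|_p^p$. We obtain
\[
\widehat g(\xi)\int_{(0,\infty)}s^{i\xi}\,s^p\,d\mu_x(s)
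=\widehat g(\xi)\int_{(0,\infty)}s^{i\xi}\,s^p\,d\mu_y(s)
\qquad(\xi\in\R).
\]
The two integrals are continuous in $\xi$ and agree outside a discrete set,
hence everywhere. In the variable $\log s$, they are the Fourier transforms
of the finite measures $s^p\,d\mu_x$ and $s^p\,d\mu_y$. So $\mu_x$ and
$\mu_y$ coincide on $(0,\infty)$, and also at $0$ since both have total
mass $1$.
\end{proof}

\section{Proof of Theorem \ref{thm=main}}
\label{sec=proof}

The passage from moments to von Neumann algebras is standard; we include
the argument for completeness.

\begin{lemma}\label{thm=gns}
Let $E\subset\MM$ and let $u:E\to\NN$ satisfy
\begin{equation}\label{eq=same_moments}
\tau(x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n})
=\widetilde\tau\big(u(x_1)^{\varepsilon_1}\cdots u(x_n)^{\varepsilon_n}\big)
\end{equation}
for all $n\geq1$, $x_j\in E$ and $\varepsilon_j\in\{1,*\}$. Then $u$ has a
unique extension to a $*$-isomorphism $\pi:VN(E)\to VN(u(E))$, and
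$\widetilde\tau\circ\pi=\tau$.
\end{lemma}

\begin{proof}
Let $Q$ be a noncommutative $*$-polynomial, possibly with a constant term.
Expanding $Q^*Q$ and using \eqref{eq=same_moments} shows that the map
\[
Q(x_1,\dots,x_n)\mapsto Q(u(x_1),\dots,u(x_n))\qquad(x_j\in E)
\]
is well defined and isometric for the $2$-norms. By density it extends to a
unitary $U:L_2(VN(E))\to L_2(VN(u(E)))$, with $U1=1$. The two von Neumann
algebras act faithfully and normally on these spaces by left
multiplication, and $UxU^*=u(x)$ for $x\in E$. Hence $\pi(x)=UxU^*$ maps
$VN(E)$ onto $VN(u(E))$, and
$\widetilde\tau(\pi(x))=\langle UxU^*1,1\rangle=\tau(x)$. Uniqueness holds
because a $*$-isomorphism of von Neumann algebras is unital and weak-$*$
continuous, and so is determined by its values on a generating set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=main}]
Let $x\in E$. By \eqref{eq=hyp} for $X=te_{1,2}\otimes x\in M_2(E)$ and
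Theorem \ref{thm=modulus}, we have $\mu_{u(x)}=\mu_x$. This measure has
bounded support, so $u(x)\in\NN$.

Now let $x_1,\dots,x_n\in E$ and
$\varepsilon_1,\dots,\varepsilon_n\in\{1,*\}$. Define $S_z$ by
\eqref{eq=Sz}, and define $\widetilde S_z$ in the same way from the bounded
operators $u(x_1),\dots,u(x_n)$. Then $S_z-1\in M_n(E)$ and
$\widetilde S_z-1=(\id\otimes u)(S_z-1)$, so
$\|S_z\|_p^p=\|\widetilde S_z\|_p^p$ for every $z\in\C$. Compare the
coefficients of $z^n$ by means of Lemma \ref{thm=moments}. The constant
\[
\frac qn\binom{q+\alpha-1}{n-1}=\frac q{n!}\prod_{k=1}^{n-1}(q+\alpha-k)
\]
is nonzero because $q=p/2$ is not an integer. Dividing by it gives
\eqref{eq=same_moments}, and Lemma \ref{thm=gns} provides $\pi$. The last
assertions of the theorem hold because $\pi$ is a $*$-homomorphism that
agrees with $u$ on $E$.
\end{proof}

\end{document}
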